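\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\IDS}{\mathcal N}
\newcommand{\DC}{\mathrm{DC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\title[A category proof of log-Hausdorff multifractality]
{A Baire category proof of log-Hausdorff multifractality for the
almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li, Wang and Zhou determined the logarithmic Hausdorff measures of
the level sets of the lower local dimension for the spectral measure of
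the subcritical almost Mathieu operator with Diophantine frequency. We
give a short proof of their theorem, including the critical exponent,
and of the underlying statement for all irrational rotations. Their
Cantor construction and mass distribution are replaced by one
application of Baire's theorem in a compact set of positive Lebesgue
measure. The only arithmetic input is Dirichlet's approximation theorem.
\end{abstract}

\maketitle

\section{Introduction}

The almost Mathieu operator with coupling $\lambda$, irrational
frequency $\alpha$ and phase $\theta$ acts on $\ell^2(\Z)$ by
\[
(H_{\lambda,\alpha,\theta}u)(n)
=u(n+1)+u(n-1)+2\lambda\cos\bigl(2\pi(n\alpha+\theta)\bigr)u(n).
\]
Its spectrum $\Sigma=\Sigma_{\lambda,\alpha}$ does not depend on
$\theta$. For $0<\lambda<1$ the spectrum is a Cantor set \cite{AJ09},
and yet the spectral measures are absolutely continuous
\cite{AJ10,Av}. We are concerned with their local scaling.

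Let $\mu=\mu_\theta$ be the mean of the spectral measures of the basis
vectors $e_0$ and $e_1$. Let $\nu=\int_0^1\mu_\theta\,d\theta$ be the
density of states measure and $\IDS(E)=\nu((-\infty,E])$ its
distribution function. Writing $B(E,r)$ for the closed ball, put
\[
\underline d_\mu(E)=\liminf_{r\to0}\frac{\log\mu(B(E,r))}{\log r},
\qquad
\overline d_\mu(E)=\limsup_{r\to0}\frac{\log\mu(B(E,r))}{\log r}.
\]
Tang and Kohmoto \cite{TK} predicted that energies of local dimension
one dominate an absolutely continuous spectrum. Li, You and Zhou
\cite{LYZ} computed both local dimensions at every energy when
$0<\lambda<1$ and $\alpha$ is Diophantine. The latter condition,
written $\alpha\in\DC$, means that $\|k\alpha\|\ge\gamma|k|^{-\tau}$
for some $\gamma>0$, $\tau>1$ and all integers $k\ne0$, where
$\|\cdot\|$ is the distance to $\Z$. The lower dimension turns out to
lie in $[1/2,1]$, and one is led to ask for the size of the sets
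\[
\Sigma(\beta)=\{E\in\Sigma:\underline d_\mu(E)=\beta\}.
\]

\subsection{The multifractal spectrum}

Cao, Li, Wang and Zhou \cite{CLWZ} answered this question.
Theorems \ref{thm:dim}, \ref{thm:main} and \ref{thm:rot} below are
theirs; the purpose of this note is to prove them more simply.

\begin{theorem}\label{thm:dim}
Let $0<\lambda<1$, $\alpha\in\DC$ and $\theta\in\R$. Then
$\dim_H\Sigma(1)=1$, and $\dim_H\Sigma(\beta)=0$ for
$\beta\in[1/2,1)$.
\end{theorem}

The zero-dimensional level sets are measured with the gauges
$\omega_s(r)=(-\log r)^{-s}$, where $s>0$ and $0<r<1$. For
$S\subset\R$ let
\[
\HH^{\omega_s}(S)=\sup_{0<\varepsilon<1}\,\inf\Bigl\{
\sum_i\omega_s(|U_i|):\ S\subset\bigcup_iU_i,\ |U_i|\le\varepsilon\Bigr\}.
\]
Here the covers consist of countably many open intervals, and $|\cdot|$
is Lebesgue measure. The log-Hausdorff dimension $\dim_{H,\log}S$ is
the infimum of those $s$ for which $\HH^{\omega_s}(S)<\infty$. The main
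theorem is the following.

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$, $\alpha\in\DC$, $\theta\in\R$ and $\beta\in[1/2,1)$.
Then
\[
\HH^{\omega_s}(\Sigma(\beta))=
\begin{cases}0,&s>1,\\ \infty,&s\le1.\end{cases}
\]
In particular, $\dim_{H,\log}\Sigma(\beta)=1$.
\end{theorem}

\subsection{Reduction to the rotation and idea of the proof}

The resonance strength of a point $x$ is
\[
\delta(\alpha,x)=\limsup_{|k|\to\infty}\frac{-\log\|x-k\alpha\|}{|k|},
\]
and is declared to be $\infty$ if $x\in\Z\alpha+\Z$. For
$0<\delta\le\infty$ put
\[
D(\delta)=\{x\in[0,1]:\delta(\alpha,x)=\delta\},\qquad
F(\delta)=\{E\in\Sigma:\IDS(E)\in D(\delta)\}.
\]
As in \cite{CLWZ}, we start from the formula of Li, You and Zhou.

\begin{known}[{\cite[Theorem 1.1]{LYZ}}]\label{thm:LYZ}
Let $0<\lambda<1$, $\alpha\in\DC$, $E\in\Sigma$ and
$\delta=\delta(\alpha,\IDS(E))$. For every $\theta\in\R$,
\[
\overline d_{\mu_\theta}(E)\le1
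\qquad\text{and}\qquad
\underline d_{\mu_\theta}(E)=
\begin{cases}
1,&\delta\le-\log\lambda,\\
\delta/(2\delta+\log\lambda),&-\log\lambda<\delta<\infty,\\
1/2,&\delta=\infty.
\end{cases}
\]
\end{known}

Solving for $\delta$, we obtain
\begin{equation}\label{eq:level}
\Sigma(1/2)=F(\infty),\qquad
\Sigma(\beta)=F\Bigl(\frac{\beta\log\lambda}{1-2\beta}\Bigr)
\quad\text{for }1/2<\beta<1.
\end{equation}
The next proposition contains all that we need about $F(\delta)$.

\begin{proposition}\label{prop:transfer}
Let $0<\lambda<1$ and $\alpha\in\DC$.
\begin{enumerate}
\item[(i)] If $s>0$ and $0<\delta\le\infty$, then
$\HH^{\omega_s}(D(\delta))\le3^s\,\HH^{\omega_s}(F(\delta))$.
\item[(ii)] If $s>1$, then
$\HH^{\omega_s}\bigl(\{E\in\Sigma:\delta(\alpha,\IDS(E))>0\}\bigr)=0$.
\end{enumerate}
\end{proposition}

What remains is a statement about the rotation alone.

\begin{theorem}\label{thm:rot}
Let $\alpha$ be any irrational number and let $0<\delta\le\infty$. Then
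\[
\HH^{\omega_s}(D(\delta))=
\begin{cases}0,&s>1,\\ \infty,&s\le1.\end{cases}
\]
In particular, $\dim_{H,\log}D(\delta)=1$.
\end{theorem}

The difficulty lies in the equality $\HH^{\omega_1}(D(\delta))=\infty$.
For limsup sets, statements of this kind come from the mass
transference principle of Beresnevich and Velani \cite{BV}. See
\cite{EB} for a proof of that principle through Hausdorff content,
\cite{KRW} for limsup sets generated by rotations, and \cite{KQ} for
those generated by exponentially small intervals. But a level set with
$\delta<\infty$ cannot be reached from a limsup set by discarding a
null set, because the higher levels have infinite measure too. Sets of
exact approximation order are usually handled by building a Cantor
subset and a mass distribution on it \cite{Bu,BGN}. Tan, Tian, Wang and
Wu \cite{TTWW} obtain in this way a general Hausdorff measure theorem,
for a finer notion of exactness, under separation and local ubiquity
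hypotheses. The proof of Theorem \ref{thm:rot} in \cite{CLWZ} is also
of this type. It uses the equidistribution and the separation of the
orbit to select annuli at many continued fraction scales within each
level of the Cantor set.

We argue differently. Suppose that $D(\delta)$ has a fine cover $(U_i)$
with $\sum_i\omega_1(|U_i|)<\infty$. Delete from the circle the $U_i$
and, for every $k$, the arc of radius $ce^{-\delta|k|}$ about
$k\alpha$. A set of positive Lebesgue measure remains, and on it
$\delta(\alpha,\cdot)\le\delta$. For suitable large $q$, the first $q$
points of the orbit are $2/q$-dense, whereas only $o(q)$ of the $U_i$
fail to be exponentially short in $q$. From a typical remaining point
we can therefore walk to the nearest deleted arc with $|k|\le q$
without meeting a long $U_i$. What was deleted along the way has
exponentially small total length, so the last remaining point on this
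walk is exponentially close to $k\alpha$. Thus strong resonances are
dense in the remaining set, and Baire's theorem gives a point of
$D(\delta)$ that is not covered. Since we stop at the first arc that we
meet, it does not matter how the arcs overlap, and no separation
estimate is needed. Both signs of $k$, and the case $\delta=\infty$,
are treated at once.

Two of the ingredients are classical: bounding a Hausdorff measure from
below by finding a point outside a given cover (compare \cite{Ja,BS}),
and the category argument for Liouville numbers \cite{Ox}. Here the
second is run inside the set left over by the cover and the forbidden
resonances. The passage from the spectrum to the rotation is taken from
\cite{CLWZ}, as is the argument for Proposition
\ref{prop:transfer}(i). Part (ii) shortens a covering argument of that
paper and does without the uniform lower bound on $\nu$ quoted there
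from \cite{Av}. No result of \cite{CLWZ} is assumed. Beyond textbook
facts we use only Theorem \ref{thm:LYZ} and Theorem \ref{thm:AJ} below,
both of which are also inputs in \cite{CLWZ}.

\section{Proof of Proposition \ref{prop:transfer}}

We quote two results of Avila and Jitomirskaya.

\begin{known}[{\cite[Theorems 1.2 and 1.3]{AJ10}}]\label{thm:AJ}
Let $0<\lambda<1$ and $\alpha\in\DC$. Then $\IDS$ is $1/2$-H\"older
continuous, and $\mu_\theta$ is absolutely continuous for every
$\theta$.
\end{known}

We also use the Hausdorff--Cantelli lemma: if intervals $I_j$ satisfy
$\sum_j\omega_s(|I_j|)<\infty$, then the points lying in infinitely
many $I_j$ form an $\HH^{\omega_s}$-null set. Indeed, every tail of the
sequence covers that set.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
(i) The function $\IDS$ is continuous and is constant on each component
of $\R\setminus\Sigma$. Hence $\IDS(\Sigma)=[0,1]$ and
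$\IDS(F(\delta))=D(\delta)$. By Theorem \ref{thm:AJ}, the image of any
sufficiently short interval $U$ lies in an open interval of length
$|U|^{1/3}$. Apply this to the intervals of a fine cover of
$F(\delta)$, and note that $\omega_s(r^{1/3})=3^s\omega_s(r)$.

(ii) Let $E\in\Sigma$. For each $\theta$ we have
$\overline d_{\mu_\theta}(E)\le1$, so
$r^{-2}\mu_\theta(B(E,r))\to\infty$ as $r\to0$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\lim_{r\to0}r^{-2}\nu(B(E,r))=\infty\qquad\text{for every }E\in\Sigma.
\end{equation}
In particular $\IDS$ takes each value at most twice on $\Sigma$, so
only countably many $E\in\Sigma$ have $\IDS(E)\in\Z\alpha+\Z$. It is
therefore enough to show, for each $\eta>0$, that
\[
Y=\{E\in\Sigma:\ \IDS(E)\notin\Z\alpha+\Z,\
\delta(\alpha,\IDS(E))>2\eta\}
\]
is $\HH^{\omega_s}$-null. Put $\rho_k=e^{-\eta|k|}$, write
$\{k\alpha\}$ for the fractional part of $k\alpha$, and let $a_k$ and
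$b_k$ be the minimum and maximum of the nonempty compact set
\[
S_k=\{E\in\Sigma:|\IDS(E)-\{k\alpha\}|\le\rho_k^2\}.
\]
Then $\nu([a_k,b_k])\le2\rho_k^2$. Let $E\in Y$. Since $0<\IDS(E)<1$,
we have $E\in S_k\subset[a_k,b_k]$ for infinitely many $k$. On the
other hand, \eqref{eq:fatou} shows that
$B(E,\rho_k)\not\subset[a_k,b_k]$ when $|k|$ is large. Hence
$E\in B(a_k,\rho_k)\cup B(b_k,\rho_k)$ for infinitely many $k$. As
$\omega_s(2\rho_k)=O(|k|^{-s})$ and $s>1$, the Hausdorff--Cantelli
lemma gives $\HH^{\omega_s}(Y)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rot}}

We work on the circle $\T=\R/\Z$ with the distance $\|x-y\|$. Section
\ref{sec:prelim} contains two elementary lemmas. Section \ref{sec:K}
attaches a compact set $K$ to a hypothetical cover of $D(\delta)$, and
Section \ref{sec:dense} shows that resonances are dense in $K$. The
three theorems are then deduced in turn.

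\subsection{Preliminaries}\label{sec:prelim}

The first lemma is the only property of the orbit that we use.

\begin{lemma}\label{lem:net}
Let $\alpha$ be irrational. There are infinitely many $q\in\N$ such
that every $y\in\T$ satisfies $\|y-k\alpha\|<2/q$ for some
$1\le k\le q$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, infinitely many reduced fractions $p/q$ satisfy
$|\alpha-p/q|<q^{-2}$. For $1\le k\le q$ the points $kp/q$ run through
all multiples of $1/q$ in $\T$, and $\|k\alpha-kp/q\|<1/q$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $(U_i)$ be arcs with $\sum_i\omega_1(|U_i|)\le A<\infty$. Then
\[
\sum_{|U_i|\le e^{-t}}|U_i|\le Ate^{-t}\quad(t\ge1),
\qquad
\#\{i:|U_i|>e^{-t}\}=o(t)\quad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Write $|U_i|=e^{-t_i}$, so that $\sum_i1/t_i\le A$. If $t_i\ge t\ge1$,
then $e^{-t_i}\le te^{-t}/t_i$, which gives the first bound. For the
second, note that
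$t^{-1}\#\{i:t_i<t\}\le\sum_i\min(1/t,1/t_i)$, and the right side tends
to $0$ by dominated convergence.
\end{proof}

\subsection{The compact set $K$}\label{sec:K}

Fix an irrational $\alpha$ and $0<\delta\le\infty$. Suppose, for a
contradiction, that
\begin{equation}\label{eq:finite}
\HH^{\omega_1}(D(\delta))<A<\infty.
\end{equation}
Choose $t_0\ge1$ with $At_0e^{-t_0}<1/2$. Cover $D(\delta)$, viewed in
$\T$, by open arcs $U_i$ with $|U_i|\le e^{-t_0}$ and
$\sum_i\omega_1(|U_i|)\le A$. By Lemma \ref{lem:cover},
$\sum_i|U_i|<1/2$. This cover stays fixed from now on. For $k\in\Z$ let
\[
R_k=B(k\alpha,r_k),\qquad
r_k=\begin{cases}ce^{-\delta|k|},&\delta<\infty,\\
0,&\delta=\infty,\end{cases}
\]
where $0<c<1/2$ is so small that $\sum_k2r_k<1/2$. When $\delta=\infty$
the closed arc $R_k$ is a single point, which we regard as its
endpoint. The set
\[
X=\T\setminus\Bigl(\bigcup_iU_i\cup\bigcup_{k\in\Z}R_k\Bigr)
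\]
has positive Lebesgue measure. Let $K$ be the support of the
restriction of Lebesgue measure to $X$. It is a nonempty compact set
with the following properties.
\begin{enumerate}
\item[(K1)] $|X\setminus K|=0$, and $|K\cap I|>0$ for every open arc
$I$ that meets $K$.
\item[(K2)] $K$ meets no $U_i$. Every $x\in K$ satisfies
$\|x-k\alpha\|\ge r_k$ for all $k\in\Z$, and hence
$\delta(\alpha,x)\le\delta$.
\end{enumerate}
Here (K1) follows from the definition of the support, and (K2) from the
inclusion $K\subset\overline X$.

\subsection{Density of the resonances in $K$}\label{sec:dense}

For $0<\eta<\delta$ and $M\in\N$ consider the open set
\[
W(\eta,M)=\bigcup_{|k|\ge M}\{x\in\T:\|x-k\alpha\|<e^{-\eta|k|}\}.
\]

\begin{proposition}\label{prop:dense}
The set $K\cap W(\eta,M)$ is dense in $K$.
\end{proposition}

\begin{proof}
Let $I$ be an open arc that meets $K$, and let $q$ tend to infinity
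along the integers of Lemma \ref{lem:net}. Call $U_i$ \emph{long} if
$|U_i|>e^{-2\eta q}$, and \emph{short} otherwise. By Lemma
\ref{lem:cover} and the inequality $\eta<\delta$,
\[
\varepsilon_q:=\sum_{U_i\text{ short}}|U_i|+\sum_{|k|>q}|R_k|
\le2A\eta q\,e^{-2\eta q}+\sum_{|k|>q}2r_k=o(e^{-\eta q}).
\]
Let $Z_q$ consist of the endpoints of $I$, of the long $U_i$, and of
the $R_k$ with $|k|<M$. By Lemma \ref{lem:cover} again, $\#Z_q=o(q)$.
So the closed $2/q$-neighbourhood of $Z_q$ has measure $o(1)$, while
$|K\cap I|>0$ by (K1). We can therefore fix $q>4$ with
$\varepsilon_q<\frac12e^{-\eta q}$ and a point $y\in K\cap I$ such that
the arc $J=B(y,2/q)$ contains no point of $Z_q$. By (K2), $y$ lies in
no $U_i$ and in the interior of no $R_k$. Since $J$ is connected,
\begin{equation}\label{eq:J}
J\subset I,\quad\text{and $J$ meets no long $U_i$ and no $R_k$ with
$|k|<M$.}
\end{equation}

Let $z$ be a point of the compact set $\bigcup_{|k|\le q}R_k$ nearest
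to $y$. By Lemma \ref{lem:net}, $z\in J$. Hence, by \eqref{eq:J},
$z\in R_m$ for some $m$ with $M\le|m|\le q$. On the closed subarc of
$J$ from $y$ to $z$, let $x$ be the last point of $K$, and let $G$ be
the open subarc between $x$ and $z$, which may be empty.

Since $G$ misses $K$, (K1) shows that almost every point of $G$ lies in
some $U_i$ or some $R_k$. But $G$ meets no long $U_i$, by \eqref{eq:J}.
It meets no $R_k$ with $|k|\le q$, because its points are closer to $y$
than $z$ is. Thus $|G|\le\varepsilon_q$, and
\[
\|x-m\alpha\|\le|G|+r_m
<\tfrac12e^{-\eta q}+\tfrac12e^{-\eta|m|}\le e^{-\eta|m|}.
\]
So $x\in K\cap I\cap W(\eta,M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rot}}

Assume \eqref{eq:finite}. By Proposition \ref{prop:dense} and Baire's
theorem in $K$, some $x\in K$ belongs to $W(\eta,M)$ for all rational
$\eta\in(0,\delta)$ and all $M\in\N$. Then
$\delta(\alpha,x)\ge\delta$. By (K2), $x$ is a point of $D(\delta)$
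that lies in no $U_i$, a contradiction. Hence
$\HH^{\omega_1}(D(\delta))=\infty$. The same holds for all $s\le1$,
since then $\omega_s\ge\omega_1$ on $(0,1/e]$.

Now let $s>1$ and $0<\eta<\delta$. Apart from the countable orbit of
$0$, every point of $D(\delta)$ lies in infinitely many of the arcs
$B(k\alpha,e^{-\eta|k|})$. As $\omega_s(2e^{-\eta|k|})=O(|k|^{-s})$,
the Hausdorff--Cantelli lemma gives $\HH^{\omega_s}(D(\delta))=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:level}, $\Sigma(\beta)=F(\delta)$ for some
$0<\delta\le\infty$. For $s>1$ apply Proposition
\ref{prop:transfer}(ii). For $s\le1$ apply Proposition
\ref{prop:transfer}(i) and Theorem \ref{thm:rot}. \qed

\subsection{Proof of Theorem \ref{thm:dim}}

By Theorem \ref{thm:LYZ} and Proposition \ref{prop:transfer}(ii), the
set $\Sigma\setminus\Sigma(1)$ is $\HH^{\omega_2}$-null. For every
$t>0$ we have $r^t\le\omega_2(r)$ when $r$ is small, so this set has
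Hausdorff dimension zero. This settles the case $\beta<1$. Finally,
$|\Sigma|>0$ because $\Sigma$ carries the absolutely continuous
probability measure $\mu$. Hence $|\Sigma(1)|>0$ and
$\dim_H\Sigma(1)=1$. \qed

\begin{thebibliography}{99}

\bibitem{Av} A. Avila,
\emph{The absolutely continuous spectrum of the almost Mathieu
operator}, arXiv:0810.2965.

\bibitem{AJ09} A. Avila and S. Jitomirskaya,
\emph{The Ten Martini Problem},
Ann. of Math. (2) \textbf{170} (2009), 303--342.

\bibitem{AJ10} A. Avila and S. Jitomirskaya,
\emph{Almost localization and almost reducibility},
J. Eur. Math. Soc. \textbf{12} (2010), 93--131; arXiv:0805.1761.

\bibitem{BS} A. Baker and W. M. Schmidt,
\emph{Diophantine approximation and Hausdorff dimension},
Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem{BGN} P. Bandi, A. Ghosh and D. Nandi,
\emph{Exact approximation order and well-distributed sets},
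Adv. Math. \textbf{414} (2023), 108871.

\bibitem{BV} V. Beresnevich and S. Velani,
\emph{A mass transference principle and the Duffin--Schaeffer
conjecture for Hausdorff measures},
Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{Bu} Y. Bugeaud,
\emph{Sets of exact approximation order by rational numbers},
Math. Ann. \textbf{327} (2003), 171--190.

\bibitem{CLWZ} J. Cao, X. Li, B. Wang and Q. Zhou,
\emph{Log-Hausdorff multifractality of the absolutely continuous
spectral measure of the almost Mathieu operator}, arXiv:2509.09945.

\bibitem{EB} S. Eriksson-Bique,
\emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem{Ja} V. Jarn\'{\i}k,
\emph{Diophantische Approximationen und Hausdorffsches Mass},
Mat. Sb. \textbf{36} (1929), 371--382.

\bibitem{KRW} D. H. Kim, M. Rams and B. Wang,
\emph{Hausdorff dimension of the set approximated by irrational
rotations}, arXiv:1609.08724.

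\bibitem{KQ} V. Kleptsyn and F. Quintino,
\emph{Phase transition of capacity for the uniform $G_\delta$-sets},
arXiv:1910.07653.

\bibitem{LYZ} X. Li, J. You and Q. Zhou,
\emph{Exact local distribution of the absolutely continuous spectral
measure}, arXiv:2407.09278.

\bibitem{Ox} J. C. Oxtoby,
\emph{Measure and Category}, 2nd ed., Springer, New York, 1980.

\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu,
\emph{Hausdorff measures of sets in exact Diophantine approximation},
arXiv:2511.02492.

\bibitem{TK} C. Tang and M. Kohmoto,
\emph{Global scaling properties of the spectrum for a quasiperiodic
Schr\"odinger equation}, Phys. Rev. B \textbf{34} (1986), 2041--2044.

\end{thebibliography}

\end{document}
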